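# Willmore Legendrian surfaces of every conformal type: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. H. Wang proved that every compact Riemann surface admits a generically one-to-one, conformal, Willmore Legendrian immersion in the CR sphere $S^5$ with constant Willmore dual. We give a direct proof, in which Bryant's embedding theorem for contact curves is replaced by two applications of Riemann–Roch. The same setup gives short proofs of Wang's duality theorem and of his Weierstrass representation.

## 1. Results

Surfaces are connected and oriented. A Legendrian immersion $X:M\to S^5$ has a Willmore energy $\mathcal W$ and a quartic differential $\Phi$. If $\Phi\equiv0$, it also has a sextic differential $\Psi$ and, unless it is totally geodesic, a dual $\hat X$. It is then of *type B* if $\Psi\not\equiv0$, and of *type C* if $\Psi\equiv0$. All definitions are given in §3.

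A *Weierstrass datum* on a compact Riemann surface $M$ of genus $g$ is a pair $F=(f_1,f_2)$ of meromorphic functions, with set of poles $D$, such that:

- all poles are simple, and $dF\ne0$ on $M\setminus D$;
- $\eta=f_1df_2-f_2df_1$ has no residues, and $\operatorname{Re}\eta$ is exact on $M\setminus D$.

The main theorem is the following.

**Theorem 1** ([W, Theorem 4.2]). *Every compact Riemann surface admits a conformal Willmore Legendrian immersion in $S^5$ that is of type C, has constant Willmore dual, and is one-to-one outside a finite set.*

We also prove the other two theorems of [W].

**Theorem 2** ([W, Theorem 3.1]). *If $X$ is of type B, then $\hat X$ is smooth, Legendrian and weakly conformal on all of $M$. The set where $\hat X$ is an immersion is open and dense. There $\hat X$ is Willmore of type B, and its dual is $X$.*

**Theorem 3** ([W, Theorem 4.1]).

*(a) Every Weierstrass datum $F$ has a Legendrian lift that extends across $D$ to a conformal Willmore Legendrian immersion $X_F$ of type C, with $\mathcal W(X_F)=4\pi(|D|+g-1)$.*

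*(b) Let $X$ be compact, of type C, and not totally geodesic. Then $\hat X$ is a point $p_\infty$. Up to a CR automorphism, $X=X_F$ for a Weierstrass datum with $D=X^{-1}(p_\infty)$. The stereographic projection of $X$ from $p_\infty$ is a complete exact minimal Lagrangian surface of finite total curvature, with embedded ends of zero logarithmic growth. After a real-linear change of coordinates it equals $F$, which extends to a holomorphic immersion in $\mathbb{CP}^2$ transverse to the line at infinity.*

As in [W], zero logarithmic growth means that $\eta$ has no residues.

### Previous proofs

The only earlier proofs of these theorems that I know are Wang's. He deduces Theorem 1 from Theorem 3(a) and from Bryant's theorem that every compact Riemann surface embeds in $\mathbb{CP}^3$ as a contact curve [B1, Theorem G]. Suitable contact curves can also be obtained from a nodal plane model in general position [L], or from Royden's approximation theorem together with Bertini's theorem [AFL].

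### What is new

The statements are Wang's. The simplifications are these.

1. **Existence.** The Weierstrass datum is written down from two functions with prescribed first derivatives. No projective embedding, plane model or approximation theorem is needed.
2. **Structure equations.** Wang's six scalar equations are replaced by one equation for a $2\times2$ matrix $H$. The Willmore property then follows from a trace identity.
3. **Duality.** The dual comes from the holomorphic line $\ker H$, and duality exchanges two frame vectors. This removes the case analysis at umbilic points.
4. **Ends.** One formula, (6), handles the ends in both directions. The Chern–Osserman theorem is not needed.

No result of [W] is assumed. Theorem 1 is proved in §§2–4 from Riemann–Roch and basic surface theory. Sections 5 and 6 use one further standard fact, the local existence of holomorphic frames.

Several ideas are borrowed. The substitution $w=db/du$ underlies Bryant's formula [B1, Theorem F], and jets at critical points are also prescribed in [AFL]. The adapted frames are Wang's. Lemma 3 follows the harmonic Gauss map method of [B2] and [BH]. The frame in §5 is analogous to the Wilczynski frame of a Demoulin surface; see [IK]. The description of minimal Lagrangian surfaces as holomorphic curves is due to Chen and Morvan [CM].

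## 2. The Weierstrass datum

We use two facts about a compact Riemann surface.

**(I)** Given a finite set $S$, there is a meromorphic function with only simple poles, none in $S$, and with prescribed values and differentials on $S$. This is Riemann–Roch, with simple poles allowed at $2g+2|S|$ other points.

**(II)** If a meromorphic function $\psi$ takes distinct finite values on one unramified fibre of a nonconstant meromorphic function $\varphi$, then $(\varphi,\psi)$ is one-to-one outside a finite set. Indeed, the discriminant $\prod_{i\ne j}(\psi(m_i)-\psi(m_j))$, taken over the fibre $\{m_i\}=\varphi^{-1}(\zeta)$, is a nonzero rational function of $\zeta$.

**Lemma 1.** *Every compact Riemann surface has a Weierstrass datum with $|D|\ge2$ that is one-to-one outside a finite set.*

*Proof.* By (I), choose a function $a$ with only simple poles and of degree at least two, by prescribing two simple zeros. Fix an unramified fibre of $a$ over a finite value. By (I) again, choose $b$ with only simple poles such that $db\neq0$ at the zeros of $da$, and such that $k=da/db$ takes distinct finite values on the chosen fibre.

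Then $k$ is nonconstant, and $(a,k)$ is one-to-one outside a finite set by (II). So $k$ has an unramified fibre on which $a,b$ are finite and $a$ is injective. For all but finitely many $c\in\mathbb C$, the function $a-cb$ is also injective on this fibre and $c$ is a regular value of $k$. Fix such a $c$ and put
$$F=(u,w)=\Big(a-cb,\ \frac1{k-c}\Big).$$
Both components have only simple poles. By (II), $(k,u)$ is one-to-one outside a finite set, and hence so is $F$. Moreover,
$$db=w\,du,\qquad da=(1+cw)\,du,\qquad \eta=u\,dw-w\,du=d(uw-2b).$$
The third identity gives the conditions on $\eta$. The first two show that $du\ne0$ on $M\setminus D$, because $da$ and $db$ have no common zero. The second also shows that $D$ contains the poles of $a$, so $|D|\ge2$. ∎

## 3. Legendrian surfaces

### Frames

Give $\mathbb C^4$ the Hermitian form
$$\langle A,B\rangle=A^1\bar B^1+A^2\bar B^2-A^0\bar B^3-A^3\bar B^0 .$$
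The CR sphere $S^5$ is the set of null lines. A map $X=[Z]$ to $S^5$ is *Legendrian* if $\langle dZ,Z\rangle=0$.

For a Legendrian immersion, in real coordinates, $\langle Z_i,Z_j\rangle=-\langle Z_{ij},Z\rangle$ is symmetric and hence real. It is a Riemannian metric whose conformal class is independent of the lift $Z$. Thus $M$ is a Riemann surface. In a holomorphic coordinate $\xi$, the vectors $Z_\xi,Z_{\bar\xi}$ are orthogonal and of equal length.

Consider local frames $E=(E_0,E_1,E_2,E_3)\in U(3,1)$ with constant determinant such that
$$X=[E_0],\qquad dE_0=\phi E_0+\bar\omega E_1+\omega E_2 ,$$
where $\phi$ is real and $\omega$ has type $(1,0)$. The form $\pi=E^{-1}dE$ takes values in $\mathfrak{su}(3,1)$, so
$$\pi=\begin{pmatrix}\phi&\nu+i\bar\mu&\bar\nu+i\mu&i\sigma\\ \bar\omega&i\rho&i\theta&\bar\nu-i\mu\\ \omega&i\bar\theta&-i\rho&\nu-i\bar\mu\\ 0&\omega&\bar\omega&-\phi\end{pmatrix}\tag{1}$$
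with $\rho,\sigma$ real. The frame is *adapted* if $\theta$ and $\mu$ have type $(1,0)$.

**Lemma 2.** *Given a nowhere zero $(1,0)$-form $\omega$, there is locally an adapted frame with this $\omega$ and with $\phi=0$. It is unique up to a constant phase, and can be chosen to depend smoothly on parameters.*

*Proof.* Scale a lift $E_0$ so that the vectors $E_1,E_2$ defined by $dE_0=\bar\omega E_1+\omega E_2$ have length one. These three vectors determine $E_3$ up to adding an imaginary multiple of $E_0$. Replacing $E_0$ by $e^{i\psi}E_0$ changes $E$ by a triangular matrix and multiplies $\det E$ by $e^{4i\psi}$. So we can make $\det E$ constant, and this fixes $\psi$ up to a constant.

The components of $d^2E_0=0$ give
$$d\bar\omega=i\bar\omega\wedge\rho+i\omega\wedge\theta,\qquad d\omega=-i\omega\wedge\rho+i\bar\omega\wedge\bar\theta,\qquad \operatorname{Re}(\omega\wedge\mu)=0 .$$
Comparing the first equation with the conjugate of the second gives $\omega\wedge\theta=0$. The third gives $\mu^{0,1}=k\bar\omega$ with $k$ real. Replacing $E_3$ by $E_3+ikE_0$ replaces $\mu$ by $\mu-k\bar\omega$, and this is the only choice that makes the frame adapted. Every step is smooth in parameters. ∎

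Identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$ using the ordered basis $e_0\otimes e_0,\ e_1\otimes e_0,\ e_0\otimes e_1,\ e_1\otimes e_1$. For an adapted frame, (1) becomes
$$\pi=\kappa+i(P+Q),\qquad \kappa=\Gamma\otimes1+1\otimes\bar\Gamma,\quad P=\Theta\otimes L,\quad Q=L\otimes\bar\Theta,\tag{2}$$
where
$$\Gamma=\begin{pmatrix}\frac{\phi-i\rho}2&\nu\\ \bar\omega&-\frac{\phi-i\rho}2\end{pmatrix},\qquad \Theta=\begin{pmatrix}\mu&\sigma^{1,0}\\ \theta&-\mu\end{pmatrix},\qquad L=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Put $\nabla=d+\Gamma$, acting on matrices by $\nabla H=dH+[\Gamma,H]$. Define $H$ by the identity of quadratic differentials
$$\Theta\,\omega=H\,d\xi^2,\qquad H=\begin{pmatrix}p&q\\h&-p\end{pmatrix}.$$

Since $\langle a\otimes\bar b,c\otimes\bar d\rangle=\det(a,d)\overline{\det(c,b)}$, we have $T\otimes\bar T\in SU(3,1)$ for $T\in SL_2(\mathbb C)$. Let $T=\begin{pmatrix}a&b\\0&1/a\end{pmatrix}$ be a smooth function. By (2), the frame $E\,(T\otimes\bar T)$ is again adapted, and
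$$\Gamma\mapsto T^{-1}\Gamma T+T^{-1}dT,\quad \omega\mapsto\bar a^2\omega,\quad \Theta\mapsto\bar a^{-2}T^{-1}\Theta T,\quad H\mapsto T^{-1}HT.\tag{3}$$
A diagonal $T$ rescales $\omega$ arbitrarily. For $a=1$, the form $\phi$ changes by $-2\operatorname{Re}(b\bar\omega)$, so it can be made zero. By Lemma 2, any two adapted frames therefore differ locally by such a $T$ and a constant phase.

### Definitions

By (3), the following do not depend on the frame:
$$\Omega=i\theta\wedge\bar\theta=i\operatorname{tr}(P\wedge Q),\qquad \mathcal W=\int_M\Omega,\qquad \Phi=\det H\,d\xi^4 .$$
The immersion is *Willmore* if it is critical for $\mathcal W$ under compactly supported Legendrian variations. It is *totally geodesic* if $h\equiv0$. When $\Phi\equiv0$, set
$$\Psi=\det(\nabla_\xi H)\,d\xi^6,\qquad \hat X=[E(s\otimes\bar s)]\quad\text{for }0\ne s\in\ker H .$$
Here $\Psi$ is independent of $\xi$ because $\operatorname{tr}H^2=\operatorname{tr}(H\nabla_\xi H)=0$. The dual $\hat X$ is defined where $H\neq0$ and is extended by continuity.

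These are Wang's definitions in different notation. His frame $(Z_0,Z_+,Z_-,Z_3)$ is $(E_0,\sqrt2E_1,\sqrt2E_2,iE_3)$, up to a constant phase. When $\omega=d\xi$ and $\phi=0$, our matrices are given in terms of his coefficients by
$$H=\begin{pmatrix}p&-\sqrt2q\\ \sqrt2h&-p\end{pmatrix},\qquad \nabla_\xi H=\sqrt2\begin{pmatrix}y&-\sqrt2x\\ \sqrt2z&-y\end{pmatrix}.$$
His $\Omega$ and $\hat X$ equal ours, and his $\Phi$ and $\Psi$ are twice ours.

### The Willmore property

**Lemma 3.** *Suppose $\Phi\equiv0$. Then $\nabla_{\bar\xi}H=0$, the matrix $H$ vanishes on any open set where $h$ does, and $X$ is Willmore.*

*Proof.* Put $\mathfrak m=\mathfrak{sl}_2\otimes\mathfrak{sl}_2$ and $\mathfrak k=\mathfrak{sl}_2\otimes1+1\otimes\mathfrak{sl}_2$. They are orthogonal for the trace form, and $[\mathfrak k,\mathfrak m]\subset\mathfrak m$. Also $[\mathfrak m,\mathfrak m]\subset\mathfrak k$, because $AB+BA$ is scalar for $A,B\in\mathfrak{sl}_2$. So the $\mathfrak m$-part of $d\pi+\pi\wedge\pi=0$ is
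$$d_\kappa P+d_\kappa Q=0,\qquad\text{where } d_\kappa P=dP+\kappa\wedge P+P\wedge\kappa .$$

Take the frame with $\omega=d\xi$ and $\phi=0$. The formula for $d\omega$ in Lemma 2 gives $\rho=0$, so $\nabla_\xi L=0$. With $R=\nabla_{\bar\xi}H$, it follows that
$$d_\kappa P=-R\otimes L\;d\xi\wedge d\bar\xi,\qquad d_\kappa Q=L\otimes\bar R\;d\xi\wedge d\bar\xi .$$
Hence $R=rL$ for a function $r$. The first column of this equation reads
$$q=p_{\bar\xi}+\nu(\partial_{\bar\xi})h,\qquad 2p=-h_{\bar\xi}.$$
So $H$ vanishes on any open set where $h$ does. Differentiating $\operatorname{tr}H^2=0$ gives $rh=0$. On the open set $\{r\ne0\}$ we would have $h=0$, hence $H=0$, hence $r=0$. Thus $R=0$, and $d_\kappa P=d_\kappa Q=0$ in every adapted frame.

Put $J=P-Q$. Since $L^2=0$, we have $P\wedge P=Q\wedge Q=0$. Therefore
$$dJ+\pi\wedge J+J\wedge\pi=0 .$$
Take a compactly supported Legendrian variation with smoothly varying local adapted frames, and let a dot denote the variation. With $A=E^{-1}\dot E$ we have $\dot\pi=dA+[\pi,A]$. Also $P\wedge\dot P=Q\wedge\dot Q=0$, again because $L^2=0$. Hence
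$$d\operatorname{tr}(AJ)=\operatorname{tr}(\dot\pi\wedge J)=i\operatorname{tr}(\dot Q\wedge P-\dot P\wedge Q)=-\dot\Omega .$$
A different choice of frames conjugates $A$ and $J$ and adds to $A$ a term in $\mathfrak k\oplus\mathbb C\,1$, which is orthogonal to $J$. So $\operatorname{tr}(AJ)$ is a global, compactly supported 1-form. Stokes' theorem gives $\int\dot\Omega=0$. ∎

## 4. Proof of Theorems 3(a) and 1

Let $n=(0,0,0,1)$. The points of $S^5\setminus\{[n]\}$ are the lines spanned by
$$Z=\big(1,\ z,\ \tfrac12|z|^2+it\big),\qquad z\in\mathbb C^2,\ t\in\mathbb R .$$
Stereographic projection from $[n]$ is $[Z]\mapsto z$. The Legendrian condition is $dt=\operatorname{Im}(\bar z\cdot dz)$, and the induced metric is $|dz|^2$. So Legendrian immersions in this chart correspond to exact Lagrangian immersions $z$.

Define $j(v_1,v_2)=(i\bar v_2,-i\bar v_1)$. This is an antilinear isometry with $j^2=-1$, $jv\perp v$ and $\det(jv,v)=i|v|^2$. For any Legendrian immersion in the chart, $z_{\bar\xi}=\lambda\,jz_\xi$ for a smooth function $\lambda$ with $|\lambda|=1$. There is a unitary frame
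$$E=\big(Z,\ Z_{\bar\xi}/|z_\xi|,\ Z_\xi/|z_\xi|,\ n\big),\qquad \det E=i\lambda .\tag{4}$$

**The lift.** Given a Weierstrass datum $F$, define $X_F=[Z]$ on $M\setminus D$ by
$$z=F+jF,\qquad dt=2\operatorname{Re}\eta .\tag{5}$$
Expanding gives $\bar z\cdot dz=d|F|^2+2i\operatorname{Re}\eta$. Also $z_\xi=F'$ and $z_{\bar\xi}=jF'$. So $X_F$ is a conformal Legendrian immersion with $\lambda=1$.

The frame (4) now has constant determinant and constant last vector. Hence $\nu=\mu=\sigma=0$ in (1), and
$$\theta=-i\langle dE_2,E_1\rangle=\frac{\det(F',F'')}{|F'|^2}\,d\xi .$$
So the frame is adapted, $\Gamma$ is lower triangular, and $H$ is strictly lower triangular. Thus $\Phi=\Psi=0$, and $\hat X=[E_3]=[n]$ wherever $\theta\ne0$.

**The ends.** Centre $\xi$ at a point of $D$ and put $\tilde F=\xi F$. This is holomorphic, with $\tilde F(0)\ne0$. The form $\eta=\xi^{-2}\det(\tilde F,d\tilde F)$ has at most a double pole. Let $\beta$ be its residue; it is zero here, but we keep it for use in §6. Since $t$ is single-valued, $\beta$ is real, and $t=\operatorname{Re}(\tau/\xi)+2\beta\log|\xi|$ with $\tau$ holomorphic. Therefore
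$$|\xi|^2Z=\Big(|\xi|^2,\ \ \bar\xi\tilde F+\xi\,j\tilde F,\ \ |\tilde F|^2+i\operatorname{Re}(\bar\xi\tau)+2i\beta|\xi|^2\log|\xi|\Big).\tag{6}$$
As $\beta=0$, this lift is smooth, and its last entry is nonzero at $\xi=0$. There the middle entry vanishes and has $\xi$- and $\bar\xi$-derivatives $j\tilde F(0)$ and $\tilde F(0)$. So $X_F$ extends as a conformal immersion. By continuity it is Legendrian with $\Phi=\Psi=0$, and by Lemma 3 it is Willmore.

**The energy.** Let $G=df_2/df_1:M\to\mathbb{CP}^1$. The formula for $\theta$ gives
$$\Omega=\frac{i\,dG\wedge d\bar G}{(1+|G|^2)^2},\qquad\text{so}\qquad \mathcal W=2\pi\deg G .$$
For generic $c$, the form $df_2-c\,df_1$ has a double pole at each point of $D$, and its zero divisor is $G^{-1}(c)$. Hence $\deg G=2g-2+2|D|$. This proves Theorem 3(a). ∎

**Proof of Theorem 1.** Take $F$ from Lemma 1 and form $X_F$. Since $|D|\geq2$, the map $G$ is nonconstant. So $\theta$ has only finitely many zeros on $M\setminus D$, and the dual is the constant $[n]$. On $M\setminus D$, the point $X_F$ determines $z$ and hence $F=\frac12(z-jz)$. So $X_F$ is one-to-one outside a finite set. ∎

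Wang's corollary follows as well: *every compact Riemann surface immerses conformally in $\mathbb C^2$ as an exact algebraic Lagrangian surface.* Indeed, project $X_F$ from a point outside its image. Since we may take $t=2\operatorname{Re}(uw-2b)$, the resulting coordinates are rational in the meromorphic functions $u,w,b$ and their conjugates.

## 5. Proof of Theorem 2

Assume that $\Phi\equiv0$ and $h\not\equiv0$. This includes type B, since $h\equiv0$ forces $H\equiv0$ by Lemma 3.

We use the following standard fact [KM]: for any smooth matrix function $B$, the equation $s_{\bar\xi}+Bs=0$ locally has a smooth invertible matrix solution.

**Smoothness.** In a local basis of solutions of $\nabla_{\bar\xi}s=0$, Lemma 3 says that $H$ is a holomorphic matrix. Since $M$ is connected, its zeros are isolated. Dividing by a power of a local coordinate gives a holomorphic matrix of constant rank one. So the line $\ker H$ extends smoothly over all of $M$, and hence so does $\hat X$. By Lemma 3, the set $M^*=\{h\ne0\}$ is dense.

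**A symmetric frame.** On $M^*$ the kernel of $H$ is spanned by $(p/h,1)$. Apply (3) with $a=1$ and $b=p/h$. Then $He_1=0$, which means
$$\mu=\sigma=0,\qquad \hat X=[E_3].$$
Number the rows and columns of (1) from $0$ to $3$. The $(2,0)$ and $(1,2)$ entries of $d\pi+\pi\wedge\pi=0$ give
$$d\omega=(\phi+i\rho)\wedge\omega,\qquad d\theta=-2i\rho\wedge\theta .$$
The $(0,1)$ and $(2,3)$ entries give
$$d\nu=(i\rho-\phi)\wedge\nu\pm i\bar\theta\wedge\bar\nu ,$$
one with each sign. So $\theta\wedge\nu=0$, and $\nu$ has type $(1,0)$. The forms $\phi+i\rho$, $-2i\rho$ and $i\rho-\phi$ sum to zero, so the cubic differential $\omega\theta\nu$ is holomorphic.

The matrix $\nabla_\xi H$ is lower triangular with diagonal entries $\pm h\,\nu(\partial_\xi)$. Hence
$$\Psi=-(\omega\theta\nu)^2 .\tag{7}$$
Since $\Psi$ is smooth and $M^*$ is dense, $\Psi$ is holomorphic on $M$.

**Duality.** Let $X$ be of type B. By (7), $\nu\neq0$ on a dense open subset of $M^*$. In (1) with $\mu=\sigma=0$, exchanging $E_0$ and $E_3$ has the effect
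$$(\phi,\omega,\nu,\rho,\theta)\longmapsto(-\phi,\nu,\omega,\rho,\theta).$$
So on this dense set, $\hat X$ is a conformal Legendrian immersion with adapted frame $(E_3,E_1,E_2,E_0)$. Its quartic differential is zero, its sextic differential is $\Psi$ by (7), and its dual is $[E_0]=X$.

By continuity, $\hat X$ is Legendrian and weakly conformal everywhere, and the three identities just listed hold wherever it is an immersion. There it is Willmore by Lemma 3. ∎

## 6. Proof of Theorem 3(b)

**The holomorphic curve.** Use the frames of §5 on $M^*$. Since $\Psi=0$, equation (7) gives $\nu=0$, so $dE_3=-\phi E_3$. Thus $d\hat X=0$ on a dense set, and $\hat X$ is constant. Choose coordinates in which $\hat X=[n]$. The set $D=X^{-1}([n])$ is finite, because $X$ is an immersion of a compact surface.

As $\phi$ is real, $E_3$ is a multiple of $n$ by a function of locally constant argument. A constant phase and a real diagonal $T$ therefore make $E_3=n$. Then $\phi=0$ and $E_0=Z$, and the frame agrees with (4) up to opposite phases on $E_1$ and $E_2$. Its determinant is constant, so $d\lambda=0$ on a dense set. Hence $\lambda$ is constant on the connected surface $M\setminus D$.

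Multiplying $z$ by $e^{i\psi}$ multiplies $\lambda$ by $e^{2i\psi}$, so we may assume $\lambda=1$. Then $F=\frac12(z-jz)$ satisfies
$$F_{\bar\xi}=\tfrac12(z_{\bar\xi}-jz_\xi)=0 .$$
So $F$ is a holomorphic immersion of $M\setminus D$, and (5) holds.

**The poles are simple.** Centre $\xi$ at a point of $D$ and write $X=[W]$ with $W=(W^0,W',1)$ and $W'\in\mathbb C^2$. At $\xi=0$ the Legendrian condition says $dW^0=0$. Hence $|W^0|\le C|\xi|^2$, and $|W'|\asymp|\xi|$ because $X$ is an immersion. Since $W$ is null, $|W'|^2=2\operatorname{Re}W^0$, so $|W^0|\asymp|\xi|^2$. Therefore
$$\sqrt2\,|F|=|z|=|W'|/|W^0|\asymp|\xi|^{-1},$$
and $F$ has a simple pole.

**The residues vanish.** Formula (6) now applies, and its last entry equals $|\xi|^2/W^0$. On the real axis $\xi=x$, the smooth function $W^0$ vanishes to order exactly two, so $x^2/W^0$ is smooth. But $x^2\log|x|$ is not smooth. Hence $\beta=0$, so $F$ is a Weierstrass datum and $X=X_F$.

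**The remaining properties.** The exact Lagrangian immersion $z=F+jF$ is conformal and harmonic, hence minimal. Its metric $2|F'|^2|d\xi|^2$ satisfies $-K\,dA=i\partial\bar\partial\log|F'|^2=\Omega$, so its total curvature is finite.

At each point of $D$ some component of $F$, say $f_1$, has a simple pole. Then $1/f_1$ is a local coordinate, so the end is complete and embedded. For the same reason, $[1:f_1:f_2]=[1/f_1:1:f_2/f_1]$ extends as a holomorphic immersion transverse to the line at infinity. ∎
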